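# NONEXISTENCE OF STANDING WAVES FOR A CLASS OF ALMOST PERIODIC ELLIPTIC EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the existence theory for nonlinear Schrödinger equations in periodic media does not extend to almost periodic media in dimension $N\geqslant3$. A small smooth limit periodic perturbation of the nonlinearity can destroy all positive solutions of a given mass or, at a given frequency, all solutions of mountain pass type. In the plane no small limit periodic perturbation has this effect. The proof combines a Nash–Moser argument with the construction of a smooth almost periodic function of three variables without critical points.

## 1. INTRODUCTION AND MAIN RESULTS

Let $N\geqslant2$ and $p>1$, with $p<(N+2)/(N-2)$ if $N\geqslant 3$. Since the work of Lions [15] and of Coti Zelati and Rabinowitz [7], the problem

$$-\Delta u+\omega u=u^p+b_s(x,u),\qquad u>0,\qquad u\in H^1(\mathbb R^N)\tag{1}$$

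has been widely studied when $b(x,s)$ is periodic in $x$. Under the usual growth conditions, for a fixed frequency $\omega>0$ there is a solution of mountain pass type. If $p<1+4/N$, one may instead prescribe the mass $\int u^2$ and obtain a solution by minimization.

In dimension one periodicity is not needed: Serra, Tarallo and Terracini [19] proved that a homoclinic solution exists for every almost periodic coefficient (see also [6, 17]). It is then natural to ask whether almost periodicity suffices in higher dimension. To our knowledge this has remained open, although existence is known for generic coefficients [1]. A difficulty appears in Spradlin's example [20] of an almost periodic function of several variables with no local minimum. That example does not rule out saddle points, which are enough to produce solutions. Here we give a negative answer for $N\geqslant3$, for both of the existence statements above.

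Let $U$ be the radial solution of (1) with $b=0$ and $\omega=1$, and set

$$I_{b,\omega}(u):=\int_{\mathbb R^N}\Big(\frac{|Du|^2+\omega u^2}{2}-\frac{u_+^{p+1}}{p+1}-b(x,u)\Big),\qquad c_0:=I_{0,1}(U),\qquad M_0:=\int_{\mathbb R^N}U^2 .$$

Put $s_1:=\frac34U(0)$ and $s_2:=\frac78U(0)$. Let $\mathscr B$ be the space of smooth functions $b(x,s)$ on $\mathbb R^N\times\mathbb R$ which vanish for $s\notin[s_1,s_2]$ and whose $C^k$ norms $\|b\|_k$ are all finite. If $\|b\|_2$ is small, then $f=s^p+b_s$ satisfies the Ambrosetti–Rabinowitz condition and $f/s$ is increasing.

*Periodic* will always mean $L\mathbb Z^N$-periodic for some positive integer $L$. A function on $\mathbb R^N$ is *limit periodic* if it is a uniform limit of continuous periodic functions. An element of $\mathscr B$ is *limit periodic* if it is a limit, in all the norms $\|\cdot\|_k$, of elements periodic in $x$. Such functions are almost periodic in the sense of Bohr.

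Our first result concerns prescribed mass. The choice of the value $M_0$ is only a normalization.

**Theorem 1.1.** *Assume that $p<1+4/N$.*

(a) *Let $N\geqslant3$. For every $m\in\mathbb N$ and $\eta>0$ there is a limit periodic $b\in\mathscr B$ with $\|b\|_m<\eta$ such that, for every $\omega\in\mathbb R$, problem (1) has no solution of mass $M_0$.*

(b) *Let $N=2$. If $b\in\mathscr B$ is limit periodic and $\|b\|_4$ is small, then (1) has infinitely many solutions $(u,\omega)$ of mass $M_0$.*

At fixed frequency the whole subcritical range is allowed.

**Theorem 1.2.** *Assume that $\omega=1$.*

(a) *Let $N\geqslant3$. For every $m\in\mathbb N$ and $\eta>0$ there is a limit periodic $b\in\mathscr B$ with $\|b\|_m<\eta$ such that (1) has no solution with $I_{b,1}(u)\leqslant2c_0-\eta$, and no solution of Morse index at most one.*

(b) *Let $N=2$. If $b\in\mathscr B$ is limit periodic and $\|b\|_4$ is small, then (1) has infinitely many solutions with $|I_{b,1}(u)-c_0|\leqslant C\|b\|_0$.*

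The mountain pass level of $I_{b,1}$ is $c_0+O(\|b\|_0)$, so in case (a) it is far from every critical level. Unlike Theorem 1.1, Theorem 1.2 does not exclude solutions with several peaks. We do not decide whether these always exist, nor do we treat the special nonlinearity $a(x)u^p$.

Both theorems rest on the following fact, which strengthens the conclusion of [20] when $N\geqslant 3$. For nondegenerate critical points of almost periodic functions, see [22].

**Theorem 1.3.** (a) *If $N\geqslant3$, there is $W\in C^\infty(\mathbb R^N)$, limit periodic with all its derivatives, such that $DW(x)\neq0$ for every $x$.*

(b) *Every limit periodic $W\in C^1(\mathbb R^2)$ has an unbounded set of critical points.*

In particular, the Conley–Zehnder theorem [5] has no almost periodic analogue on $\mathbb R^{2n}$ for $n\geqslant2$. Indeed, normalize $W$ so that $\sup|D^2W|<2\pi$. Wirtinger's inequality, applied to the velocity, shows that every $1$-periodic orbit of the Hamiltonian $W$ is constant. Hence there is none.

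Two difficulties have to be overcome. First, it is classical that critical points on an open manifold can be pushed to infinity (cf. [13]), but here this must be done by periodic perturbations which are small in $C^\infty$. We achieve it by keeping every critical point on a connected periodic network near which the function is constant.

Secondly, the resulting $W$ is very degenerate, so the reduced energy of the Lyapunov–Schmidt method [2, 8] has to equal $W$ exactly, up to a constant. This leads us to invert a Radon type transform within a Nash–Moser scheme. The same strategy was used for Zoll metrics by Guillemin [11] and by Ambrozio, Marques and Neves [3].

The paper is arranged in this way:

– in Section 2 we construct the function $W$ (cf. Proposition 2.5);

– in Section 3 we reduce (1) to a function $\Gamma_b$ on $\mathbb R^N$ (cf. Lemmas 3.2 and 3.3);

– in Section 4 we show that $\Gamma_b$ can be prescribed (cf. Proposition 4.2);

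– in Section 5 we prove Theorems 1.1, 1.2 and 1.3;

– in Section 6 we collect some auxiliary estimates.

Notations:

$\|\cdot\|_k$ is the supremum of the derivatives of order at most $k$;

$B_R(y)$ is the open ball of center $y$ and radius $R$, and $B_R:=B_R(0)$;

$\mathbb T_L:=\mathbb R^N/L\mathbb Z^N$;

an *arc* is a smoothly embedded compact interval;

a diffeomorphism $\Phi$ is *periodic* if $\Phi-\mathrm{id}$ is periodic.

## 2. REMOVAL OF CRITICAL POINTS

In this section $N=3$. Let $\Lambda^0$ be the cubic grid of points with at least two integer coordinates. Set $\Lambda^1:=\Lambda^0+(\frac12,\frac12,\frac12)$ and $\Lambda:=\Lambda^0\cup\Lambda^1$. With $\sigma_i:=\sin^2(\pi x_i)$, define

$$h_0:=\sigma_1\sigma_2+\sigma_2\sigma_3+\sigma_3\sigma_1-2\sigma_1\sigma_2\sigma_3 .$$

We have $D_1h_0=\pi\sin(2\pi x_1)\,[\sigma_2(1-\sigma_3)+\sigma_3(1-\sigma_2)]$, and similarly for the other derivatives. Hence the critical set of $h_0$ is exactly $\Lambda$. Moreover $h_0=0$ on $\Lambda^0$, and translation by $(\frac12,\frac12,\frac12)$ changes $h_0$ into $1-h_0$. Thus $0<h_0<1$ outside $\Lambda$.

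We now describe how to *cut* an edge of $\Lambda^0$, say $[0,1]\times\{0\}$, where $x=(x_1,x')$. Fix a smooth $\alpha\geqslant0$ which is positive exactly on $(\frac14,\frac34)$, and whose only critical point there is a nondegenerate maximum $\alpha(\frac12)=1$. Fix also a cut-off $\vartheta\geqslant0$ supported in the unit disc and equal to $1$ near $0$. Cutting the edge means adding to $h_0$ the function

$$t\,\alpha(x_1)\,\vartheta(x'/r),$$

where $0<r<\frac18$, and $0<t<\frac18$ is small depending on $r$.

On the support of this function, $D_{x'}h_0\neq0$ for $x'\neq0$. This remains true after the addition, because $\vartheta$ is constant near $0$ and $t$ is small. Therefore the zero set loses the open middle half of the edge, and exactly one critical point of positive level appears. It is the midpoint, a nondegenerate saddle of index one and level $t$.

Edges of $\Lambda^1$ are cut by subtraction, which gives a saddle of level $1-t$. Cuts of different edges have disjoint supports. After any family of cuts the gradient flow still preserves $\Lambda$.

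**Definition 2.1.** A pair $(h,K)$ is *admissible* if the following conditions hold.

(a) The function $h$ is periodic and is obtained from $h_0$ by cutting edges. For $i=0,1$, the uncut edges of $\Lambda^i$ form a connected graph containing all its vertices.

(b) $K$ is the union of $\{h=0\}$, $\{h=1\}$ and closed periodic sets $K_t\subset\{h=t\}$, one for each of the finitely many saddle levels $t$.

(c) Each $K_t\setminus\Lambda$ is connected. Every saddle of level $t$ is an endpoint of an arc in $K_t$ which meets $\Lambda$ only there.

Thus $K$ contains the critical set of $h$, and $h(K)$ is finite. The pair $(h_0,\Lambda)$ is admissible.

**Lemma 2.2.** *Let $Y\subset\mathbb R^3$ be periodic and path connected, and let $B$ be compact. Then $Y\setminus B$ contains a nonempty closed connected periodic set. If $Y$ is a union of edges, this set may be taken to be a union of edges.*

*Proof.* Let $L$ be a period and $y\in Y$. Join $y$ to $y+Le_i$ by a path in $Y$, and let $\ell_i$ be the union of its translates by $L\mathbb Ze_i$. The set

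$$\lfloor n/2\rfloor L(1,1,1)+nL\mathbb Z^3+(\ell_1\cup\ell_2\cup\ell_3)$$

is closed, connected, periodic and contained in $Y$. Each $\ell_i$ stays at bounded distance from the $i$-th axis, so the distance of this set from the origin diverges with $n$. □

Let $C\subset C'$ be compact subsets of $\mathbb T_L$. We say that $C'$ *collapses* to $C$ if it is obtained from $C$ by adding finitely many arcs in succession, each meeting the preceding union exactly at one of its endpoints. This property passes to finite coverings.

**Lemma 2.3.** *Let $C'$ collapse to $C$, and let $O\supset C'$ and $O'\supset C$ be open. Then there is a diffeomorphism $\Phi$ of $\mathbb T_L$, isotopic to the identity and supported in $O$, with $\Phi(C')\subset O'$.*

*Proof.* Suppose first that one arc $\gamma:[0,1]\to\mathbb T_L$ is added, with $\gamma(0)\in C$. Choose $\varepsilon>0$ with $\gamma([0,2\varepsilon])\subset O'$. Let $\varphi\geqslant0$ be smooth, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,1]$. Extend $-\varphi\gamma'$ to a vector field compactly supported in $O\setminus C$. Its time one map fixes $C$ and sends the arc into $\gamma([0,2\varepsilon])$.

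For several arcs, let $\Phi_1$ work for all but the last one. Apply the previous case to the last arc, with $\Phi_1^{-1}(O')$ in place of $O'$, and compose the two maps. □

The next lemma is the main step of the construction.

**Lemma 2.4.** *Let $(h,K)$ be admissible, let $O\supset K$ be open and periodic, and let $B$ be compact. Then there are an admissible pair $(h',K')$ and a periodic diffeomorphism $\Phi$ such that $h'-h$ and $\Phi-\mathrm{id}$ are supported in $O$, and $\Phi(K')\subset O\setminus B$.*

*Proof.* We argue in three steps.

STEP I. *The new cuts.* By Lemma 2.2, the graph of uncut edges of $\Lambda^0$ contains a connected periodic subgraph $C^0$ which misses $B$. Pass to a torus on which all our objects are defined. Add to $C^0$, one at a time, uncut edges with exactly one endpoint in the current graph, until all vertices are reached. Cut all the remaining uncut edges, with the same parameters $r$ and $t_0$. Proceed likewise for $\Lambda^1$, starting from a subgraph $C^1$, and call the resulting function $h'$.

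We take $r$ so small that the new cuts are supported in $O$, away from the sets $K_t$. We then take $t_0$ so small that all old saddle levels lie in $(t_0,1-t_0)$, and that $\{h'\leqslant t_0\}$ and $\{h'\geqslant1-t_0\}$ lie in $O$.

Condition (a) holds for $h'$. On the torus, $\{h'=i\}$ collapses to $C^i$ for $i=0,1$. Indeed, it consists of $C^i$, the added edges and the two end quarters of each cut edge.

STEP II. *Level surfaces.* We claim that, for each saddle level $t$ of $h'$, there is a connected periodic surface $Y_t$, open in $(\{h'=t\}\cap O)\setminus\Lambda$, such that each saddle $z$ of level $t$ is an endpoint of an arc in $Y_t\cup\{z\}$.

For an old level, take the component containing $K_t\setminus\Lambda$. For the level $t_0$, take $Y_{t_0}:=\{h'=t_0\}\setminus\Lambda$. The required arcs exist by the Morse lemma, and it remains to prove connectedness.

The only critical points below $t_0$ form the connected set $\{h'=0\}$. The descending gradient flow therefore shows that $\{h'<t_0\}$ is connected. Since we are in dimension three, so is $\{h'<t_0\}\setminus\Lambda$.

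An ascending trajectory starting in this last set never meets $\Lambda$. If it did not reach the level $t_0$, by compactness of the torus it would converge to a new saddle. This is impossible, because the stable manifold of that saddle is one dimensional and hence lies in its edge. Thus the flow maps $\{h'<t_0\}\setminus\Lambda$ continuously onto $Y_{t_0}$, which is therefore connected. The level $1-t_0$ is treated symmetrically.

STEP III. *The set $K'$.* By Lemma 2.2, choose closed connected periodic sets $C_t\subset Y_t\setminus B$, and pass to a common torus. Consider the saddles $z$ of level $t$ in turn.

Take a short arc in $Y_t\cup\{z\}$ issuing from $z$. A compactly supported diffeomorphism of the connected surface $Y_t$ moves its other endpoint into $C_t$. Stop the resulting arc when it first meets $C_t$ or one of the arcs already chosen.

Let $K'_t$ be the lift of the union of $C_t$ and these arcs, and define $K'$ as in Definition 2.1. Then $(h',K')$ is admissible and $K'\subset O$. On the torus, $K'$ collapses to $C^0\cup C^1\cup\bigcup_tC_t$, which misses the image of $B$. Lemma 2.3 now gives $\Phi$. □

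**Proposition 2.5.** *There are periodic functions $G_j\in C^\infty(\mathbb R^3)$, $j\geqslant1$, with the following property. Whenever $\tau_j>0$ and $\sum_j\tau_j\|G_j\|_1<\infty$, the function $\sum_j\tau_jG_j$ has no critical point.*

*Proof.* We construct periodic smooth functions $g_j$, $G_j$ and decreasing open periodic sets $O_j$ such that

$$\operatorname{supp}(g_j-g_{j-1})\subset O_{j-1},\qquad DG_j=0\ \text{ on }O_j,\tag{2}$$

$$DG_j\cdot Dg_j\geqslant0\ \text{ on }\mathbb R^3,\qquad DG_j\cdot Dg_j>0\ \text{ on }\overline B_j.\tag{3}$$

We also require that $g_j=h_j\circ\Psi_j^{-1}$ and $\Psi_j(K_j)\subset O_j$, where $(h_j,K_j)$ is admissible and $\Psi_j$ is a periodic diffeomorphism. We start from $(h_0,\Lambda)$, $\Psi_0=\mathrm{id}$ and $O_0=\mathbb R^3$.

At stage $j$, apply Lemma 2.4 with $O=\Psi_{j-1}^{-1}(O_{j-1})$ and $B=\Psi_{j-1}^{-1}(\overline B_j)$. Call $(h_j,K_j)$ the new pair and set $\Psi_j:=\Psi_{j-1}\circ\Phi$. The closed periodic set $F:=\Psi_j(K_j)$ lies in $O_{j-1}\setminus\overline B_j$ and contains all critical points of $g_j$. Moreover $g_j(F)$ is finite.

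Given $x\in\overline B_j$, choose a smooth periodic $\varphi$ which vanishes near $F$ and has $\varphi(x)=1$. For small $\varepsilon>0$, the function $\widetilde g:=g_j+\varepsilon\varphi$ satisfies

$$D\widetilde g\cdot Dg_j\geqslant\tfrac12|Dg_j|^2,\qquad \widetilde g(x)\notin g_j(F).$$

Compose $\widetilde g$ with a smooth nondecreasing function whose derivative is positive at $\widetilde g(x)$ and vanishes near $g_j(F)$. By compactness of $\overline B_j$, a finite sum $G_j$ of such compositions satisfies (3). Its gradient vanishes near $F$, so $O_j:=O_{j-1}\cap\operatorname{int}\{DG_j=0\}$ completes the induction.

Now let $x\in B_n$. Then $x\notin O_n$, so $Dg_j(x)=Dg_n(x)$ for $j\geqslant n$. For $j<n$, either $x\in O_j$ and $DG_j(x)=0$, or $x\notin O_j$ and again $Dg_j(x)=Dg_n(x)$. Hence every term of $\sum_j\tau_jDG_j(x)\cdot Dg_n(x)$ is nonnegative, and the $n$-th term is positive. □

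## 3. THE REDUCED ENERGY

We shall use the following known facts.

– Up to translations, $U$ is the only solution of (1) with $b=0$ and $\omega=1$. It decays exponentially, and $U(x)=\widetilde U(|x|^2)$ with $\widetilde U$ smooth and $\widetilde U'<0$ on $[0,\infty)$. The kernel of $1-\Delta-pU^{p-1}$ in $H^1$ is spanned by the $D_iU$ [9, 14, 21].

– The equation $-\Delta v=v^p$ has no positive solution on $\mathbb R^N$ [10].

– A bounded Palais–Smale sequence of $I_{0,1}$ is, along a subsequence and up to $o(1)$ in $H^1$, a sum of $\nu\geqslant0$ translates of $U$ with mutually diverging centers [4, 15].

Set $a:=2/(p-1)$ and $Z:=\zeta DU$, where $\zeta\geqslant0$ is a nonzero radial function in $C_c^\infty$. The matrix $\int Z_iD_jU$ is a positive multiple of the identity. For $\xi\in\mathbb R^N$ and $\mu\in[\frac12,2]$, we look for $w$ and $\lambda\in\mathbb R^N$ such that

$$-\Delta w+w=w_+^p+\mu^{-a-2}b_s(\xi+x/\mu,\mu^aw)+\lambda\cdot Z,\qquad\int wZ=0.\tag{4}$$

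Let $X$ be the space of continuous functions with finite norm $\|w\|_X:=\sup|w|/U$.

**Lemma 3.1.** *If $\|b\|_2$ is small, then (4) has a unique solution $(w,\lambda)$ in a fixed neighbourhood of $(U,0)$ in $H^1\times\mathbb R^N$. It belongs to $(X\cap H^2)\times\mathbb R^N$ and depends smoothly on $(\xi,\mu)$, as well as on $b$ along segments. Moreover*

$$\|w^b-w^{b'}\|_X\leqslant C\|b-b'\|_1.$$

*The derivatives of $(w,\lambda)$ of order $k$ in $(\xi,\mu)$ are bounded in $X\times\mathbb R^N$ by $C_k(1+\|b\|_{k+1})$. The same bound holds, uniformly for $x$ in a ball, for all derivatives of $w$ of order $k$ in $(\xi,\mu,x)$.*

*Proof.* Let $\mathscr K:=(1-\Delta)^{-1}$. Since $\mathscr KU^p=U$, the map

$$\mathscr F(w,\lambda):=\Big(w-\mathscr K(w_+^p+\lambda\cdot Z),\ \int wZ\Big)$$

is smooth on $\{\|w-U\|_X<\frac12\}\times\mathbb R^N$, with values in $X\times\mathbb R^N$.

We first check that $v\mapsto\mathscr K(U^{p-1}v)$ is compact on $X$. For $1<q<p$ we have

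$$(1-\Delta)U^q\leqslant(1-q)U^q+qU^{p+q-1},$$

whence $\mathscr KU^q\leqslant CU$. So our operator is the norm limit of $v\mapsto\mathscr K(\mathbb 1_{B_R}U^{p-1}v)$ as $R\to\infty$. For functions in the range of the latter, the maximum principle shows that the $X$ norm is attained on $\overline B_R$. Local $C^1$ estimates then give compactness.

Thus $\mathscr F'(U,0)$ is Fredholm of index zero. If $(v,\lambda)$ is in its kernel, testing with the $D_jU$ gives $\lambda=0$, and then $v=0$ by nondegeneracy. So $\mathscr F'(U,0)$ is invertible.

The term of (4) containing $b$ is supported in a fixed ball. It has size $O(\|b\|_1)$ and Lipschitz constant $O(\|b\|_2)$. The contraction principle gives existence, smooth dependence and the Lipschitz estimate. The map $\mathscr F$ is also $C^1$ on $H^1\times\mathbb R^N$, with invertible derivative at $(U,0)$, and this gives uniqueness.

Now differentiate the fixed point equation $k$ times in $(\xi,\mu)$. The highest derivative of $(w,\lambda)$ appears under a uniformly invertible operator. By induction, the other terms are bounded by products of factors $1+\|b\|_{2+j_i}$ with $\sum j_i\leqslant k-1$. By (12) they are at most $C_k(1+\|b\|_{k+1})$. Derivatives involving $x$ are estimated inductively by applying the interior gradient estimate to the differentiated equation. □

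Set $v_{\xi,\mu}(x):=\mu^aw(\mu(x-\xi))$, which is positive, and

$$E_b(\xi,\mu):=I_{b,\mu^2}(v_{\xi,\mu})-\tfrac12\mu^2M_0 .$$

Every variation of $w$ is orthogonal to $Z$. Hence, with $\sigma:=2a+2-N$,

$$D_{\xi_j}E_b=-\mu^{\sigma+1}\int(\lambda\cdot Z)D_jw,\qquad\frac{d}{dt}\Big|_{t=0}E_{b+t\beta}=-\int\beta(x,v_{\xi,\mu}).\tag{5}$$

It follows that $D_\xi E_b=0$ if and only if $\lambda=0$, that is, if and only if $v_{\xi,\mu}$ solves (1) with $\omega=\mu^2$. At such points

$$D_\mu E_b=\mu\Big(\int v_{\xi,\mu}^2-M_0\Big).\tag{6}$$

Testing (4) with $w$ eliminates the gradient term from $E_b$. Lemma 3.1 then gives $\|E_b\|_k\leqslant C_k(1+\|b\|_{k+1})$.

We now define a function $\mu_b(\xi)$ in each of our two settings.

– In the *fixed frequency case* we put $\mu_b:=1$.

– In the *fixed mass case* we have $p<1+4/N$, so $\sigma>2$. The function $E_0=\mu^\sigma c_0-\mu^2M_0/2$ is critical at $\mu=1$ by (6), with second derivative $(\sigma-2)M_0>0$. By (5) and interpolation, $E_b\to E_0$ in $C^2$ as $\|b\|_4\to0$. We let $\mu_b(\xi)$ be the unique zero of $D_\mu E_b(\xi,\cdot)$ in a fixed small interval around $1$.

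In either case we set

$$\Gamma_b(\xi):=E_b(\xi,\mu_b(\xi)),\qquad u^b_\xi(x):=v_{\xi,\mu_b(\xi)}(x+\xi).$$

**Lemma 3.2.** *Let $\|b\|_4$ be small. In both cases the following facts hold.*

(a) *If $D\Gamma_b(\xi)=0$, then $u^b_\xi(\cdot-\xi)$ solves (1), with $\omega=1$ or with mass $M_0$ respectively.*

(b) *$\Gamma_0$ is constant and $u^0_\xi=U$. Every period of $b$ is a period of $\Gamma_b$ and of $\xi\mapsto u_\xi^b$. There is a fixed $\varrho$ such that $u^b_\xi(x)<s_1$ for $|x|\geqslant\varrho$.*

(c) *For every $R$, with the norms of $u^b$ taken on $\mathbb R^N\times\overline B_R$,*

$$\|u^b-u^{b'}\|_0\leqslant C\|b-b'\|_1,\qquad\|u^b\|_k+\|\Gamma_b\|_k\leqslant C_k(1+\|b\|_{k+2}).$$

(d) *The derivative of $\Gamma_b$ with respect to $b$ is $-T_b$, where*

$$T_b\beta(\xi):=\int\beta(x+\xi,u^b_\xi(x))\,dx.$$

*Moreover $\|T_b\beta\|_0\leqslant C\|\beta\|_0$ and $\|\Gamma_{b+\beta}-\Gamma_b+T_b\beta\|_0\leqslant C\|\beta\|_1^2$.*

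*Proof.* Assertion (a) follows from (5) and (6), and (b) from uniqueness and $w\leqslant\frac32U$.

In the fixed mass case, (5) gives $|\mu_b-\mu_{b'}|\leqslant C\|b-b'\|_1$. Differentiating $D_\mu E_b(\xi,\mu_b(\xi))=0$ and using (12) gives $\|\mu_b\|_k\leqslant C_k(1+\|E_b\|_{k+1})$. Then (c) follows from Lemma 3.1 and the chain rule.

The formula in (d) follows from (5), since either $\mu_b$ is constant or $D_\mu E_b$ vanishes at $\mu_b$. Integrating it along the segment from $b$ to $b+\beta$, and using (b) and (c), gives the last estimate. □

We now show that the reduction captures all the solutions which we want to exclude.

**Lemma 3.3.** *Let $\eta>0$, and let $\|b\|_4$ be sufficiently small. Assume that (1) has a solution $u$ satisfying one of the following conditions:*

(i) *$\omega=1$ and $I_{b,1}(u)\leqslant2c_0-\eta$;*

(ii) *$\omega=1$ and $u$ has Morse index at most one;*

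(iii) *$p<1+4/N$ and $\int u^2=M_0$.*

*Then the corresponding function $\Gamma_b$ has a critical point.*

*Proof.* Let $\|b_n\|_4\to0$, and let $(u_n,\omega_n)$ be such solutions. It suffices to prove the assertion along a subsequence.

STEP I. *Pointwise bounds.* Each $u_n$ tends to zero at infinity, so $-\Delta u_n\geqslant-\omega_nu_n$ outside a ball. Comparison with the first Dirichlet eigenvalue of large balls gives $\omega_n\geqslant0$.

Let $m_n:=\max u_n=u_n(y_n)$. The equation at $y_n$ gives $\omega_n\leqslant m_n^{p-1}+o(1)$. In cases (i) and (ii) this bounds $m_n$ from below. In case (iii) we have $m_n>s_1$. Otherwise $u_n$ would solve the unperturbed equation, so $\omega_n>0$ and $u_n$ would be a rescaled translate of $U$. Its mass would force $\omega_n=1$, contradicting $U(0)>s_1$.

The functions $m_n^{-1}u_n(y_n+m_n^{-1/a}x)$ converge locally to a positive solution $v$ of

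$$-\Delta v+\ell v=v^p,\qquad \ell=\lim_n\omega_nm_n^{1-p}.$$

By the Liouville theorem, $\ell>0$. This bounds $m_n$ from above in cases (i) and (ii). In case (iii) an upper bound follows from $\int v^2\leqslant M_0\liminf m_n^{N/a-2}$, since $N<2a$. Hence $(u_n)$ is bounded in $C^1$, and $\omega_n=\mu_n^2$ with $\mu_n\to\mu>0$.

STEP II. *Bounds in $H^1$.* In case (iii) it is enough to test the equation with $u_n$. In case (i) we combine this test with the energy bound and the inequality $|b|+|sb_s|\leqslant C\|b\|_1s^2$.

In case (ii), let $f=s^p+(b_n)_s$. For large $n$ we have $sf_s-f\geqslant\frac{p-1}2s^p$. Fix $s_0<s_1$ such that $f\leqslant s/2$ on $[0,s_0]$. Let

$$\phi(x):=\psi\big((x-y)/R\big)^{a+1},$$

where $\psi$ is a cut-off supported in $B_2$ and equal to $1$ on $B_1$. By the equation and Young's inequality,

$$\begin{aligned}I''_{b_n,1}(u_n)[u_n\phi,u_n\phi]&=\int u_n^2|D\phi|^2-\int(u_nf_s-f)u_n\phi^2\\&\leqslant CR^{N-2a-2}-\frac{p-1}4\int u_n^{p+1}\phi^2 .\end{aligned}$$

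Here $N<2a+2$. By the $C^1$ bound we can fix $R$ so that the right hand side is negative whenever $u_n(y)\geqslant s_0$. Two such test functions cannot have disjoint supports, so $\{u_n\geqslant s_0\}$ has diameter at most $4R$. Testing the equation with $u_n$ now gives the bound.

STEP III. *There is only one peak.* The sequence $(u_n)$ is a bounded Palais–Smale sequence for $I_{0,\mu^2}$. It therefore splits into $\nu$ translates of $\mu^aU(\mu\,\cdot)$. By the $C^1$ bound the remainder tends to zero uniformly, so $\nu\geqslant1$.

In case (i), $\nu c_0\leqslant2c_0-\eta$ gives $\nu=1$. In case (ii) the diameter bound gives $\nu=1$. In case (iii) we have

$$\nu\mu^{2a-N}=1,\qquad \mu^aU(0)=\lim_n m_n\geqslant\tfrac34U(0).$$

Hence $\mu^{2a-N}\geqslant\frac9{16}$, so that $\nu=1$ and $\mu=1$.

In all cases, for suitable $\xi_n$,

$$w_n:=\mu_n^{-a}u_n(\xi_n+\cdot/\mu_n)\to U\quad\text{in }H^1.$$

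The map $\xi\mapsto\int U(\cdot+\xi)Z$ has a nondegenerate zero at the origin. So, after changing $\xi_n$ by $o(1)$, we have $\int w_nZ=0$. Thus $(w_n,0)$ is the solution of (4) at $(\xi_n,\mu_n)$. By (5) and (6), $\mu_n=\mu_{b_n}(\xi_n)$ and $D\Gamma_{b_n}(\xi_n)=0$. □

## 4. PRESCRIBING THE REDUCED ENERGY

This section uses only Lemma 3.2, so it applies to both cases. The symbol $\int\phi\,\delta(H)\,dx$ denotes the integral of $\phi/|D_xH|$ over the hypersurface $\{H=0\}$.

Fix a nonzero $\chi\in C_c^\infty(s_1,s_2)$ with $\chi\geqslant0$.

**Lemma 4.1.** *There are an integer $d\geqslant4$ and $\eta_0>0$, independent of $L$, with the following property. If $b$ is $L$-periodic and $\|b\|_d<\eta_0$, then $T_b$ has a right inverse $R_b$ on $C^\infty(\mathbb T_L)$. Its values are $L$-periodic, vanish for $s\notin\operatorname{supp}\chi$, and satisfy*

$$\|R_bg\|_k\leqslant C_{k,L}\big(\|g\|_{k+d}+\|b\|_{k+d}\|g\|_0\big)\qquad\text{for all }k\geqslant0.\tag{7}$$

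*Proof.* We write $u=u^b$. By Lemma 3.2 and interpolation, $u$ is as close to $U$ as we wish in any fixed norm $C^k(\mathbb R^N\times\overline B_R)$, provided that $d$ is large and $\eta_0$ is small.

STEP I. *A composition of $T_b$ with a weighted adjoint.* For $\psi\in C^\infty(\mathbb T_L)$ set

$$S\psi(y,s):=\chi(s)\int\psi(y-x)\,\delta\big(u_{y-x}(x)-s\big)\,dx .$$

Every $s\in[s_1,s_2]$ is a regular value of $U$. Hence Lemma 6.1 gives

$$\|S\psi\|_k\leqslant C_k\big(\|\psi\|_{k+1}+\|b\|_{k+4}\|\psi\|_0\big).\tag{8}$$

For $A:=T_bS$ we have

$$A\psi(\xi)=\iint\chi(u_\xi(x))\,\psi(\xi+z)\,\delta\big(u_{\xi+z}(x-z)-u_\xi(x)\big)\,dz\,dx .$$

This is an integral over a regular hypersurface of $\mathbb R^{2N}$, in which $\{z=0\}$ is negligible. Only $|x|<\varrho$ and $|z|<2\varrho$ contribute. Write $z=te$ with $t\geqslant0$ and $|e|=1$, and put

$$H(\xi,t,e,x):=\frac{u_{\xi+te}(x-te)-u_\xi(x)}{t}.$$

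This function is smooth up to $t=0$. For $b=0$ it equals

$$-2\Big(x\cdot e-\frac t2\Big)\int_0^1\widetilde U'\big((1-\tau)|x|^2+\tau|x-te|^2\big)\,d\tau .$$

Therefore $|H|+|D_xH|$ is bounded away from zero for bounded $t$ and $x$. The same holds for small $b$. Integrating first in $x$, we obtain

$$A\psi(\xi)=A_\kappa\psi(\xi):=\int\frac{\kappa(\xi,|z|,z/|z|)}{|z|}\,\psi(\xi+z)\,dz,\tag{9}$$

where $\kappa:=\int\chi(u_\xi)\,\delta(H)\,dx$ vanishes for $t\geqslant2\varrho$.

Let $\kappa_0$ correspond to $b=0$. By Lemma 6.1, $\|\kappa\|_k\leqslant C_k(1+\|b\|_{k+5})$, and $\kappa\to\kappa_0$ uniformly as $\eta_0\to0$. If $d\geqslant3N+6$, interpolation gives $\|\kappa-\kappa_0\|_{3N}\to0$.

STEP II. *Invertibility of $A$.* For $b=0$, the operator $A$ is the Fourier multiplier

$$m(y)=\int\chi(s)\,|\widehat{\nu_s}(y)|^2\,ds,\qquad\nu_s:=\delta(U-s).$$

The measure $\nu_s$ is uniform on a sphere of radius $r(s)$, with $r'\neq0$. Its Fourier transform is a positive multiple of $|y|^{1-N/2}J_{N/2-1}(r(s)|y|)$.

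The zeros of a Bessel function are isolated, so $m>0$ everywhere. Its asymptotic expansion and the Riemann–Lebesgue lemma show that $|y|^{N-1}m(y)$ has a positive limit at infinity. Thus $m$ is comparable to $(1+|y|)^{1-N}$.

Consequently $A_{\kappa_0}:L^2(\mathbb T_L)\to H^{N-1}(\mathbb T_L)$ is an isomorphism, with bounds independent of $L$. By Lemma 6.2 the same holds for $A$, if $\eta_0$ is small independently of $L$.

STEP III. *Higher derivatives.* Let $g$ be smooth and $\psi:=A^{-1}g$. Difference quotients show that $\psi$ is smooth, and

$$AD^\alpha\psi=D^\alpha g-\sum_{0<\gamma\leqslant\alpha}\binom\alpha\gamma A_{D_\xi^\gamma\kappa}\,D^{\alpha-\gamma}\psi .$$

By Lemma 6.2, induction and (12),

$$\|\psi\|_{H^k}\leqslant C_{k,L}\sum_{j=0}^k\big(1+\|\kappa\|_{3N+j}\big)\|g\|_{k-j+N-1}.$$

Set $R_b:=SA^{-1}$. After increasing $d$, estimate (7) follows from the last inequality, the Sobolev embedding, (8) and (12). □

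The iteration in the next proof follows Moser's scheme [16] (see also [18]).

**Proposition 4.2.** *Let $b\in\mathscr B$ and $G\in C^\infty(\mathbb R^N)$ be periodic, with $\|b\|_d<\eta_0$. Let $m\in\mathbb N$ and $\eta>0$. Then, for every sufficiently small $\tau>0$, there is a periodic $b'\in\mathscr B$ such that*

$$\|b'-b\|_m<\eta,\qquad\Gamma_{b'}=\Gamma_b+\tau G .$$

*Proof.* Fix a common period. Let $\mathscr M_\theta$ denote convolution in $(x,s)$ with a compactly supported mollifier at scale $1/\theta$. Then

$$\|\mathscr M_\theta\beta\|_{k+j}\leqslant C\theta^j\|\beta\|_k,\qquad\|\beta-\mathscr M_\theta\beta\|_0\leqslant C\theta^{-1}\|\beta\|_1 .$$

Let $\theta_0\geqslant2$ be large and $\theta_{n+1}:=\theta_n^{3/2}$. Starting from $b_0:=b$, define

$$r_n:=\Gamma_b+\tau G-\Gamma_{b_n},\qquad\beta_n:=-R_{b_n}r_n,\qquad b_{n+1}:=b_n+\mathscr M_{\theta_n}\beta_n .$$

For large $\theta_0$ the corrections belong to $\mathscr B$. We prove by induction that

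$$\|b_n\|_d<\eta_0,\qquad\|r_n\|_0\leqslant\theta_n^{-1}.\tag{10}$$

This holds for $n=0$ if $\tau\leqslant1$ and $\tau\|G\|_0\leqslant\theta_0^{-1}$. The constants below do not depend on $n$, $\tau$ or $\theta_0$.

Assume (10) up to the index $n$, and put $D:=d+2$. By Lemma 3.2 and (7),

$$\|r_n\|_k+\|\beta_n\|_k\leqslant C_k(1+\|b_n\|_{k+D}).$$

Hence the numbers $q_n:=\theta_n^{-3D}(1+\|b_n\|_{k+D})$ satisfy $q_{n+1}\leqslant C_k\theta_n^{-D/2}q_n$. Since $\theta_n\geqslant2^{(3/2)^n}$, they are bounded. Therefore

$$\|r_n\|_k+\|\beta_n\|_k\leqslant C_k\theta_n^{3D}\qquad\text{for every }k .$$

The exponent here does not depend on $k$. Interpolating between (10) and a very high norm gives $\|r_n\|_d\leqslant C\theta_n^{-9/10}$. Then $\|\beta_n\|_0\leqslant C\theta_n^{-9/10}$ by (7), and a second interpolation gives

$$\|\beta_n\|_k\leqslant C_k\theta_n^{-4/5}\qquad\text{for every }k.\tag{11}$$

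Summing the corrections, we get $\|b_{n+1}\|_d<\eta_0$ if $\theta_0$ is large. Moreover, by Lemma 3.2(d),

$$\|r_{n+1}\|_0\leqslant C\|\beta_n-\mathscr M_{\theta_n}\beta_n\|_0+C\|\beta_n\|_1^2\leqslant C\theta_n^{-8/5}\leqslant\theta_{n+1}^{-1},$$

again for large $\theta_0$. This proves (10).

By (11), $(b_n)$ converges in every norm to a periodic $b'\in\mathscr B$, and $\|b'-b\|_m<\eta$ if $\theta_0$ is large. Since $r_n\to0$, we have $\Gamma_{b'}=\Gamma_b+\tau G$. □

## 5. PROOFS OF THE MAIN RESULTS

For $N\geqslant3$ we regard the functions $G_j$ of Proposition 2.5 as functions on $\mathbb R^N$ depending on the first three variables.

PROOF OF THEOREM 1.3. For (a), take $W=\sum_j\tau_jG_j$ with $\tau_j>0$ and $\tau_j\|G_j\|_j\leqslant2^{-j}$.

For (b), suppose that all critical points lie in a ball $B$. Then $W$ is not constant, and we may assume that $\inf W=0$ and $\sup W=1$. Choose a continuous $L$-periodic $P$ with $|W-P|<\frac1{32}$.

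The set $\{W<\frac18\}$ is unbounded, by limit periodicity. Each of its bounded components contains a local minimum, and hence meets $B$. So this set contains paths of arbitrarily large diameter. A sufficiently long one has two points at distance at least $1$ whose images in $\mathbb T_L$ are as close as we wish.

Adding a short segment, we obtain a path in $\{P<\frac14\}$ whose endpoints differ by some $v\in L\mathbb Z^2\setminus\{0\}$. Its translates by $\mathbb Zv$ form a curve $\gamma$ at bounded distance from $\mathbb Rv$. In the same way $\{P>\frac34\}$ contains a periodic curve $\gamma'$. The two curves are disjoint, so their directions are parallel.

Let $\Omega$ be the component of $\{P<\frac12\}$ containing $\gamma$. It is invariant under translation by $v$. It misses all translates of $\gamma'$ by $L\mathbb Z^2$, so it lies in a strip parallel to $v$. After a translation by a period of $P$, we may assume that $\overline\Omega\cap B=\emptyset$.

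We have $\inf_\Omega W<\frac13$ and $W>\frac13$ on $\partial\Omega$. Since $\Omega$ contains no critical point, the infimum is not attained on $\overline\Omega$. The slice $C:=\overline\Omega\cap v^\perp$ is compact, so there is $y\in\Omega$ with

$$W(y)<\min\Big\{\frac13,\ \min_CW\Big\}.$$

By limit periodicity, $W(\cdot\pm n!\,v)\to W$ uniformly. Hence $W>W(y)$ on $C\pm n!\,v$ for large $n$. The minimum of $W$ on the compact set $\overline\Omega\cap\{|x\cdot v|\leqslant n!\,|v|^2\}$ is then attained at an interior point. This is a critical point outside $B$, a contradiction. □

PROOF OF THEOREMS 1.1 AND 1.2. We use the fixed mass reduction for Theorem 1.1 and the fixed frequency reduction for Theorem 1.2.

(a) We may assume that $m\geqslant d$. Choose $\eta'<\min\{\eta,\eta_0\}$ so small that Lemma 3.3 applies whenever $\|b\|_m\leqslant\eta'$. Starting from $b_0=0$, Proposition 4.2 gives periodic $b_j\in\mathscr B$ and numbers $\tau_j>0$ with

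$$\Gamma_{b_j}=\Gamma_{b_{j-1}}+\tau_jG_j,\qquad\|b_j-b_{j-1}\|_{m+j}<2^{-j}\eta',\qquad\tau_j\|G_j\|_1\leqslant2^{-j}.$$

The sequence $(b_j)$ converges in every norm to a limit periodic $b\in\mathscr B$ with $\|b\|_m\leqslant\eta'$. By Lemma 3.2(d),

$$\Gamma_b=\Gamma_0+\sum_j\tau_jG_j .$$

This function has no critical point, by Proposition 2.5. Lemma 3.3 excludes the solutions in the statements.

(b) By Lemma 3.2, $\Gamma_b$ is a smooth limit periodic function on $\mathbb R^2$. By Theorem 1.3(b) it has critical points $\xi_n$ with $|\xi_n|\to\infty$. The functions $u^b_{\xi_n}(\cdot-\xi_n)$ are solutions by Lemma 3.2(a), and infinitely many of them are distinct. At fixed frequency, the energy bound follows from (5). □

## 6. APPENDIX. AUXILIARY ESTIMATES

On a product of a Euclidean space with compact intervals, balls or spheres, the norms $\|\cdot\|_k$ satisfy

$$\|g\|_j\leqslant C\|g\|_i^{(k-j)/(k-i)}\|g\|_k^{(j-i)/(k-i)}\qquad(i<j<k).$$

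Together with Young's inequality this gives, for $j=j_1+\dots+j_n$,

$$\prod_{l=1}^n\|g_l\|_{i_l+j_l}\leqslant C\sum_{l=1}^n\|g_l\|_{i_l+j}\prod_{l'\neq l}\|g_{l'}\|_{i_{l'}}.\tag{12}$$

We refer to [12, Part II] for these inequalities.

**Lemma 6.1.** *Let $q$ range over a set $Q$ of the above type. Let $H(q,x)$ and $\phi(q,x)$ be smooth, with bounded derivatives, on $Q\times\overline B_{R+1}$. Assume that $\phi=0$ for $|x|\geqslant R$, that $\|H\|_1\leqslant C_0$, and that $|H|+|D_xH|\geqslant1/C_0$. Then $\kappa(q):=\int\phi\,\delta(H)\,dx$ is smooth and*

$$\|\kappa\|_k\leqslant C_k\big(\|\phi\|_{k+1}+\|H\|_{k+2}\|\phi\|_0\big).$$

*Moreover $\kappa$ depends continuously, in the uniform norm, on $(H,\phi)\in C^2\times C^1$.*

*Proof.* Set $Y:=D_xH/(H^2+|D_xH|^2)$. By the divergence theorem,

$$\int\phi\,\delta(H)\,dx=\int_{\{H<0\}}\operatorname{div}_x(\phi Y)\,dx.\tag{13}$$

Apply this to the nearby levels of $H$, with a cut-off in place of $\phi$. The coarea formula then shows that $\{|H|\leqslant\varepsilon\}\cap B_R$ has measure $O(\varepsilon)$, uniformly in $q$. The continuity assertion now follows from (13).

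The field $Y$ agrees with $D_xH/|D_xH|^2$ to first order on $\{H=0\}$. Replacing $\delta$ by a smooth approximation, integrating by parts and passing to the limit, we find

$$D_q\int\phi\,\delta(H)\,dx=\int\big(D_q\phi-\operatorname{div}_x(\phi\,D_qH\,Y)\big)\,\delta(H)\,dx .$$

Iterate this identity $k$ times and use (13). The integrand becomes a sum of products of derivatives of $\phi$, $Y$ and $Y D_qH$. Each product is linear in $\phi$ and has total order at most $k+1$. Since $Y$ and $YD_qH$ are smooth functions of $(H,DH)$, the estimate follows from (12). □

**Lemma 6.2.** *Let $\kappa(\xi,t,e)$ be smooth for $t\geqslant0$, $L$-periodic in $\xi$, and zero for $t\geqslant2\varrho$. Then the operator $A_\kappa$ in (9) satisfies*

$$\|A_\kappa\psi\|_{H^{N-1}(\mathbb T_L)}\leqslant C\|\kappa\|_{3N}\|\psi\|_{L^2(\mathbb T_L)},$$

*with $C$ independent of $L$.*

*Proof.* Freeze the first argument of $\kappa$ at $\xi'$, and denote the resulting convolution by $F(\xi',\xi)$. The derivatives of its kernel of order $j\leqslant N$ are bounded by $C\|\kappa\|_N|z|^{-1-j}$.

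To estimate the Fourier transform of the kernel at $y$, with $|y|\geqslant1$, split it smoothly at $|z|\sim1/|y|$ and integrate by parts $N$ times in the outer part. Both parts are bounded by $C\|\kappa\|_N|y|^{1-N}$. Hence, for every unit cube $Q$,

$$\|D_{\xi'}^\alpha F(\xi',\cdot)\|_{H^{N-1}(Q)}\leqslant C\|\kappa\|_{N+|\alpha|}\|\psi\|_{L^2(Q+B_{2\varrho})}.$$

Now $A_\kappa\psi(\xi)=F(\xi,\xi)$. By the chain rule and the embedding $H^N(Q)\subset L^\infty(Q)$ in the variable $\xi'$,

$$\|A_\kappa\psi\|^2_{H^{N-1}(Q)}\leqslant C\sum_{|\alpha|\leqslant2N-1}\int_Q\|D^\alpha_{\xi'}F(\xi',\cdot)\|^2_{H^{N-1}(Q)}\,d\xi' .$$

Summing over the unit cubes of $\mathbb T_L$ gives the assertion. □
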